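# Model Checking Constraint LTL over Completely Regular Automatic Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constraint automata are Büchi automata with registers, whose transitions test the current and the next register contents against the relations of a fixed structure. Their emptiness problem is decidable over several particular structures, such as the ordered integers and trees, but not over automatic structures in general. We locate the boundary algebraically. Let $\mathbf V$ be any class of finite monoids, and allow as constraints all relations on $\mathbb N$ whose base-$k$ expansions are recognised by a monoid in $\mathbf V$. If every monoid in $\mathbf V$ is a union of groups, then satisfiability and model checking of constraint LTL are in 2EXPSPACE, and this bound is attained. Moreover, the reachability relation is effectively automatic and global model checking is effective. For every other $\mathbf V$, satisfiability and model checking are $\Sigma^1_1$-complete. The decidable side includes unbounded integers with order, bitwise operations and congruences, as well as finitely branching trees with prefix order, lexicographic order and length comparisons.

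## 1 Introduction

Temporal logics with local constraints specify systems whose variables range over an infinite structure. An atom such as $x<\mathsf Xy$ relates the present value of $x$ to the next value of $y$. Whether such a logic is decidable depends delicately on the structure. The order on $\mathbb N$ is harmless, while the successor relation already simulates counter machines.

Most positive results treat a particular structure or a family of orders. They cover the integers with order and congruences [7, 9, 10, 5] and a large class of linear orders [20]. Demri and Deters [8] handled trees with prefix order and length comparisons, and Kartzow and Weidner [16] handled trees with prefix and lexicographic order. Among other questions, Kartzow and Weidner asked whether these two results can be unified and whether global model checking is possible. Later work settled the complexity of branching time over the integers [11] and the combination of prefix and suffix order [18].

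The ordered integers and the finitely branching trees are automatic structures: their relations are recognised by finite automata that read the arguments synchronously. Systems with automatic transitions are also the subject of regular model checking [4]. There the central difficulty is that the reachability relation need not be regular, and general theorems often assume that a transducer for it is given [21, 12].

Our goal is to determine which automatic constraints can be allowed. As usual for regular languages, we classify relations by the monoids that recognise them. A finite monoid is *completely regular* if it is a union of groups. We prove that constraint LTL over the relations recognised by a class of monoids is decidable if and only if all of these monoids are completely regular (Theorem 7). The main technical result is that every constraint automaton with completely regular constraints has *finite diameter*. That is, there is a number $D$ such that whenever one configuration is reachable from another, it is reachable in at most $D$ steps. A second argument, based on an amalgamation property of words, gives the exact complexity.

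The results relate to earlier work as follows.

1. They give a single explanation for decidability over the ordered naturals and over finitely branching trees. For these trees they answer both of the above questions from [16], with an EXPSPACE bound for the unified logic. They do not recover the PSPACE bounds known for the special cases, and they do not cover the suffix order, which is not automatic.
2. They yield domains that, to our knowledge, were not known to be decidable. For example, constraint LTL over $\mathbb N$ with order and the bitwise operations is EXPSPACE-complete, and it remains decidable with linear congruences.
3. They provide a class of transducers that is closed under Boolean operations, has a decidable membership test, and has effectively regular transitive closures (Corollary 15). Morvan [19] also classifies automatic relations algebraically. He studies membership in such classes and treats padding differently.
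4. Several ingredients have precedents. A well-quasi-order of "stretchings" is used in [16], within the framework of [13]. Well-quasi-orders on words derived from finite semigroups appear in [6, 17]. Those orders replace a letter by a word with the same value, whereas ours has to preserve the values of all possible annotations of a word. Our types follow the prefix–suffix recursion of Green and Rees [14]. The last step of the amalgamation proof adapts the Mal'cev argument of [15], and the decomposition of infinite runs is the comb technique of [21, 2].

Two questions remain open. The first is whether satisfiability of CTL\* with completely regular constraints is decidable. The second is to classify individual automatic structures, since our lower bound uses the freedom to choose among the relations that a given monoid recognises.

## 2 Model Checking LTL with Automatic Constraints

We first define the structures, the logic and the automata. We then state two theorems on constraint automata and derive the classification from them. The two theorems are proved in Section 3.

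### 2.1 LTL with Completely Regular Constraints

Fix a base $k\ge2$ and let $\Sigma=\{0,\dots,k-1\}$. The letters of $\Sigma^r$ are called *columns*. A word over $\Sigma^r$ *denotes* the $r$-tuple of numbers whose base-$k$ expansions are its rows, least significant digit first. Trailing zeros are allowed. For $R\subseteq\mathbb N^r$, let $L(R)$ be the set of all words that denote a tuple in $R$.

**Definition 1.**

- A monoid $M$ *recognises* $R$ if $L(R)=h^{-1}(P)$ for a morphism $h\colon(\Sigma^r)^*\to M$ and a set $P\subseteq M$. The relation is *automatic* if some finite monoid recognises it.
- For a class $\mathbf V$ of finite monoids, $\mathfrak N_{\mathbf V}$ is the structure on $\mathbb N$ with all relations recognised by a member of $\mathbf V$.
- A finite monoid is *completely regular* if there is $e\ge1$ such that $m^{e+1}=m$ for all its elements $m$. A relation is *completely regular* if such a monoid recognises it.
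- $R$ is *extremal* if membership of a word in $L(R)$ depends only on two lists: its columns in the order of their first occurrences, and its columns in the order of their last occurrences.

In algorithms, $R$ is given by the minimal automaton of $L(R)$. It is completely regular exactly if the transition monoid of this automaton is. Extremal relations are completely regular with $e=1$.

**Example 2.**

1. Equality and the graphs of bitwise AND, OR and XOR (for $k=2$) depend only on the set of columns that occur. The order $x<y$ is decided by the last column with two different digits. All these relations are extremal.
2. Let $m$ be coprime to $k$. A congruence $\sum_i a_ix_i\equiv b \pmod m$ is checked by an automaton that stores the partial sum and the current power of $k$ modulo $m$. Each column permutes the states, so a group recognises the relation. For $k=2$, residues modulo powers of two are obtained by AND with a constant.
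3. Let a number $x$ represent the word $\hat x\in\{1,\dots,k-1\}^*$ formed by its digits before the first zero. Consider the first position at which $x$ has digit zero or differs from $y$. Its index, counted from zero, is the length of the longest common prefix $\hat x\sqcap\hat y$. The column at this position determines whether $\hat x$ is a prefix of $\hat y$ and whether $\hat x$ is lexicographically at most $\hat y$. Hence the prefix order, the lexicographic order and the relation $|\hat x\sqcap\hat y|\le|\hat x'\sqcap\hat y'|$ are extremal.

Formulas of *constraint LTL* are given by
$$\varphi::=R(t_1,\dots,t_r)\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi .$$
Each term $t_i$ is a constant from $\mathbb N$, written in base $k$, or has the form $\mathsf X^jx$ for a variable $x$, with $j$ in unary. A formula with $n$ variables is evaluated on *data words* $(\bar a_i)_{i\in\mathbb N}$ with $\bar a_i\in\mathbb N^n$. At position $i$, the term $\mathsf X^jx$ stands for the value of $x$ at position $i+j$. The connectives and the derived operator $\mathsf G$ have their usual meaning.

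### 2.2 Constraint Automata

**Definition 3.** An *$n$-dimensional constraint automaton* is a tuple $\mathbb A=(Q,I,F,\Delta)$ with a finite set $Q$ of states, initial and final states $I,F\subseteq Q$, and a finite set $\Delta$ of transitions $(q,\chi,p)$. The guard $\chi$ is a Boolean combination of atoms whose arguments are constants or variables among $x_1,\dots,x_n,y_1,\dots,y_n$.

- A *configuration* is an element of $Q\times\mathbb N^n$. We write $(q,\bar a)\to(p,\bar b)$ if $\chi(\bar a,\bar b)$ holds for some transition $(q,\chi,p)$.
- A *run* is a finite or infinite $\to$-path. It is *accepting* if it starts in an initial state and visits final states infinitely often. The data word of such a run is *accepted*.
- $\mathbb A$ is *completely regular* (respectively *extremal*) if all relations in its guards are.

We regard states as numbers, so that sets of configurations are relations on $\mathbb N$. Let $s$ be the sum of the dimension of $\mathbb A$ and the sizes of the distinct relations and constants occurring in it.

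**Theorem 4.** *For every completely regular constraint automaton one can compute a number $D$ such that $c\to^*c'$ implies that there is a run of length at most $D$ from $c$ to $c'$. The relation $\to^*$ is effectively automatic. So is the set of configurations from which some run visits final states infinitely often.*

**Theorem 5.** *Emptiness of completely regular constraint automata is decidable in space $\mathrm{poly}(|\mathbb A|)\cdot2^{2^{\mathrm{poly}(s)}}$. For extremal automata, space $\mathrm{poly}(|\mathbb A|)\cdot2^{\mathrm{poly}(s)}$ suffices.*

### 2.3 Satisfiability and Model Checking

**Definition 6.** Over a given structure, *satisfiability* asks whether a formula $\varphi$ has a model. *Model checking* asks whether a constraint automaton $\mathbb A$ accepts a model of $\varphi$. *Global model checking* asks for a description of the set of all $\bar a_0$ such that $\mathbb A$ accepts a model of $\varphi$ that starts with $\bar a_0$.

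**Theorem 7.** *Let $\mathbf V$ be a class of finite monoids.*

1. *If all members of $\mathbf V$ are completely regular, then satisfiability and model checking over $\mathfrak N_{\mathbf V}$ are in 2EXPSPACE. They are in EXPSPACE for inputs that use only extremal relations. The answer to global model checking is an effectively automatic set.*
2. *Otherwise, satisfiability and model checking over $\mathfrak N_{\mathbf V}$ are $\Sigma^1_1$-complete.*

*Proof.* Satisfiability is model checking for an automaton that accepts everything. So we prove the upper bounds for model checking and the lower bound for satisfiability.

**The completely regular case.** Equality is extremal, so we may use it. Put $x^{(0)}=x$. Replace every term $\mathsf X^jx$ by the variable $x^{(j)}$, and add the conjuncts $\mathsf G(x^{(j+1)}=\mathsf Xx^{(j)})$ for all $j$ below the largest exponent. Now each atom concerns only the current and the next position.

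Apply the translation of Vardi and Wolper [22], treating atoms as propositions, and take the product with $\mathbb A$. The result is a constraint automaton of exponential size whose parameter $s$ is polynomial. Up to the added variables, it accepts exactly the models of $\varphi$ that $\mathbb A$ accepts. Theorem 5 gives the complexity bounds. Theorem 4, followed by projecting away the states and the added variables, solves global model checking.

**The other case.** Membership in $\Sigma^1_1$ is immediate from the definition. Let $M\in\mathbf V$ not be completely regular. Then some $m\in M$ satisfies $m^j\ne m$ for all $j\ge2$, and consequently $m^j\ne1$ for all $j\ge1$. For a set $S$ of nonzero columns, map the columns in $S$ to $m$ and all others to $1$. The preimage of $1$ is "no column lies in $S$", and the preimage of $m$ is "exactly one column lies in $S$". Both properties ignore trailing zero columns, so they define relations of $\mathfrak N_{\mathbf V}$.

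We can therefore express $x=0$, $x=y$ and the following relation $\mathrm{Inc}(x,y)$: no column has the form $(a,0)$ with $a\ne0$, and exactly one has the form $(0,b)$ with $b\neq0$. Let $x$ represent the number of its nonzero digits. Then $\mathrm{Inc}$ adds exactly one. Every number has an $\mathrm{Inc}$-successor, and every nonzero number has an $\mathrm{Inc}$-predecessor.

Encoding control states by zero tests on further variables, we can thus express that a nondeterministic two-counter machine has a computation that visits its initial instruction infinitely often. This problem is $\Sigma^1_1$-hard [1]. ∎

Both upper bounds are attained by fixed structures. The proof is in Appendix C.

**Theorem 8.** *Let $k=2$. Satisfiability and model checking over $(\mathbb N,=,<,\mathrm{AND},\mathrm{OR},\mathrm{XOR})$ are EXPSPACE-complete. They are 2EXPSPACE-complete after adding one suitable binary relation that is recognised by a finite group.*

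## 3 Reachability and Emptiness of Completely Regular Automata

We write a finite run as a single word, with one letter for each digit position. The guards cannot distinguish certain such words, which lets us modify all configurations of a run at once. We first use this to find a well-quasi-order under which reachability is upward closed. We then characterise nonemptiness by finitely many types and show how to compute them.

Fix an $n$-dimensional completely regular automaton $\mathbb A$, and let $A=\Sigma^n$, with zero letter $0$. A *letter map* is a morphism that sends letters to letters. The set of letters occurring in a word $u$ is $\operatorname{alph}(u)$.

We first eliminate the constants. Choose the least $j$ such that all constants are below $k^j$, and identify $(q,\bar a)$ with $((q,\bar a\bmod k^j),\lfloor\bar a/k^j\rfloor)$. This preserves runs, acceptance and automaticity. From now on, states and configurations are taken in this form.

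For states $q,p$, let $L_{q,p}\subseteq(A\times A)^*$ consist of the words denoting pairs $(\bar a,\bar b)$ with $(q,\bar a)\to(p,\bar b)$. It is a Boolean combination of languages $\{w\mid w_0\,g(w)\in L(R)\}$. Here $R$ occurs in $\mathbb A$, the word $w_0$ consists of the $j$ lowest columns of the arguments, and the letter map $g$ selects the rows of the arguments. A constant contributes a row of zeros to $g(w)$.

Let $M$ be the product of $(\{0,1\},\cdot)$ and the transition monoids of the relations in $\mathbb A$. Fix $e\le s!$ with $m^{e+1}=m$ for all $m\in M$. For words over any finite alphabet, write $u\equiv v$ if $h(u)=h(v)$ for every morphism $h$ into $M$. This is a congruence of finite index with the following properties:

- $u\equiv v$ implies $\operatorname{alph}(u)=\operatorname{alph}(v)$, and $f(u)\equiv f(v)$ for every letter map $f$;
- $u^{e+1}\equiv u$ for all $u$;
- each $L_{q,p}$ is a union of $\equiv$-classes.

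A word $W$ over $A^{m+1}$ has $m+1$ *tracks*, each a word over $A$. We call $W$ a *run word* with states $q_0,\dots,q_m$ if, for every $i<m$, tracks $i$ and $i+1$ together form a word in $L_{q_i,q_{i+1}}$. Every finite run is denoted by run words of all sufficiently large lengths.

**Lemma 9.** *If $W$ is a run word and $W'\equiv W$, then $W'$ is a run word with the same states.*

*Proof.* Projection to two consecutive tracks is a letter map. ∎

**Lemma 10.** *Let $\approx$ be a congruence with $u^{e+1}\approx u$ for all $u$. If $\operatorname{alph}(v)\subseteq\operatorname{alph}(u)$, then $uvt\approx u$ for some word $t$, and $(uv)^eu\approx u$.*

*Proof.* If $u=u'au''$ for a letter $a$, then $u\approx u'(au'')^{e+1}=ua\,u''(au'')^{e-1}$. This proves the first claim for $v=a$. If $u\approx uv't'$ and $uv'\approx uv'at''$, then $u\approx uv'at''t'$. So the first claim follows by induction on $|v|$. Finally, $(uv)^eu\approx(uv)^{e+1}t\approx uvt\approx u$. ∎

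### 3.1 Reachability and Stretching of Words

**Definition 11.** We write $u\le v$, and call $v$ a *stretching* of $u$, if the following holds. For every letter map $f$ and every word $\tilde u$ with $f(\tilde u)=u$, there is a word $\tilde v$ with $f(\tilde v)=v$ and $\tilde v\equiv\tilde u$.

Informally, every annotation of $u$ can be imitated on $v$. Clearly $\le$ is a quasi-order that is compatible with concatenation.

**Lemma 12.** *If $y_1\equiv\dots\equiv y_e$ and $\operatorname{alph}(y_1)\subseteq\operatorname{alph}(u)$, then $u\le uy_1uy_2u\cdots y_eu$.*

*Proof.* Let $f(\tilde u)=u$. Choose $\sigma\colon\operatorname{alph}(u)\to\operatorname{alph}(\tilde u)$ such that $f\circ\sigma$ is the identity. The word $\tilde u\,\sigma(y_1)\,\tilde u\cdots\sigma(y_e)\,\tilde u$ has the required image under $f$. It is equivalent to $(\tilde u\,\sigma(y_1))^e\tilde u$, and hence to $\tilde u$ by Lemma 10. ∎

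We need a variant of Higman's lemma in which nothing may be skipped. Let $(P,\le)$ be a quasi-order and $K\ge2$. For words over $P$, write $p_1\cdots p_m\sqsubseteq_Kv$ if $v=v_1\cdots v_m$, where each $v_i$

- is nonempty, and begins and ends with a letter $\ge p_i$, and
- either has length one or contains at least $K$ letters $\ge p_i$.

The following lemma is proved in Appendix A. We abbreviate well-quasi-order to wqo.

**Lemma 13.** *If $P$ is a wqo, then $\sqsubseteq_K$ is a wqo on $P^*$.*

**Proposition 14.** *For every finite alphabet $B$, the order $\le$ is a wqo on $B^*$.*

*Proof.* We use induction on $|B|$, the case $B=\emptyset$ being trivial. By induction, the words that miss some letter of $B$ form a wqo. Call a word a *block* if it contains all letters of $B$ but none of its proper prefixes does. A block is a word missing some letter, followed by one letter, so the blocks form a wqo too. Every word is a product of blocks followed by a word missing some letter. It therefore suffices to treat products of blocks.

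In a product $u_1\cdots u_m$ of blocks, label $u_i$ by the $\equiv$-classes of the three words
$$u_1\cdots u_{i-1},\qquad u_1\cdots u_i,\qquad u_{i+1},$$
where $u_{m+1}=\varepsilon$. Compare labelled blocks by $\le$ on the blocks and equality on the labels. There are finitely many labels, so this is a wqo. By Lemma 13, it remains to show that $u\le v$ whenever the labelled factorisations of $u=u_1\cdots u_m$ and $v$ are related by $\sqsubseteq_{2e+1}$.

Let $v=v_1\cdots v_m$ be the corresponding decomposition. We show $u_i\le v_i$ for each $i$. This is clear if $v_i$ is a single block. Otherwise $v_i$ contains at least $2e+1$ blocks that are $\ge u_i$ and carry the label of $u_i$. Its first and last blocks are among them. Selecting those of rank $1,3,\dots,2e-1$ and the last one, we can write
$$v_i=z_0\,y_1\,z_1\cdots y_e\,z_e ,$$
where the $z_l$ are the selected blocks and each $y_l$ is a nonempty product of blocks.

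Let the common label of the $z_l$ be represented by words $p,p',t$, where $t$ is the block following $z_0$. The prefix of $v$ before $y_l$ is equivalent to $p'$, and the prefix ending with $y_l$ is equivalent to $p$. Thus $p'y_l\equiv p$. Moreover, the first block of $y_l$ is equivalent to $t$, and $(tp')^et\equiv t$ by Lemma 10. Hence
$$y_l\equiv(tp')^e\,y_l\equiv(tp')^{e-1}\,t\,p ,$$
which does not depend on $l$. Lemma 12 now gives $u_i\le u_iy_1u_i\cdots y_eu_i\le v_i$. ∎

*Proof of Theorem 4.* Let $U^i_{q,p}\subseteq(A\times A)^*$ be the set of words denoting pairs $(\bar a,\bar b)$ such that some run of length at most $i$ leads from $(q,\bar a)$ to $(p,\bar b)$. We claim that this set is upward closed.

Let $w\in U^i_{q,p}$ and $w\le w'$. Let $f$ project a run word to the pair formed by its first and last tracks. There is a witnessing run word $W$ with $f(W)=w(0,0)^t$ for some $t$. Since $w(0,0)^t\le w'(0,0)^t$, there is $W'\equiv W$ with $f(W')=w'(0,0)^t$. By Lemma 9, $W'$ witnesses $w'\in U^i_{q,p}$.

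By Proposition 14, each of the finitely many chains $U^0_{q,p}\subseteq U^1_{q,p}\subseteq\cdots$ is eventually constant. So $D$ exists. Automatic relations are effectively closed under first-order definitions, and their equality is decidable [3]. We can therefore compute the relations $\to^{\le i}$ of reachability in at most $i$ steps, until two consecutive ones agree. This yields $D$ and an automaton for $\to^*$.

For the last claim we use the theorem of To and Libkin [21]. Given synchronous automata for a relation and its transitive closure, and an automaton for a set of vertices, one can compute an automaton for the vertices from which some path visits that set infinitely often. ∎

The same argument applies in the setting of regular model checking.

**Corollary 15.** *Let $T\subseteq(B\times B)^*$ be regular, viewed as a length-preserving relation on $B^*$. If its syntactic monoid is completely regular, then its reflexive and transitive closure equals $\bigcup_{i\le D}T^i$ for a computable $D$, where powers denote composition. In particular, the closure is effectively regular. For every finite monoid that is not completely regular, some intersection of relations recognised by it has a non-regular closure.*

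*Proof.* For the first part, repeat the preceding proof without padding. For the second, take $B=\{0,1\}^2$. Let $T$ say that in each of the two rows exactly one $0$ changes to $1$ and no $1$ changes to $0$. As in the proof of Theorem 7, this is an intersection of relations recognised by the given monoid. The words reachable from all-zero words are those with equally many ones in both rows, and they do not form a regular language. ∎

### 3.2 Emptiness and Types of Lassos

The well-quasi-order argument gives no useful complexity bound. To obtain one, we replace $\equiv$ by a congruence under which overlapping words can be glued together. It is constructed in Appendix B.

**Proposition 16.** *There are congruences $\sim$ of finite index on the free monoids over all finite alphabets with the following properties.*

- **(T1)** *$u\sim v$ implies $\operatorname{alph}(u)=\operatorname{alph}(v)$, and $f(u)\sim f(v)$ for every letter map $f$.*
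- **(T2)** *$u^{e+1}\sim u$ for all $u$.*
- **(T3)** *Each $L_{q,p}$ is a union of $\sim$-classes.*
- **(T4)** *Let $f,g$ be letter maps with $f(u)\sim g(v)$. Then there are $u'\sim u$ and $v'\sim v$ with $f(u')=g(v')$.*

*Call the class of a word its* type. *Over $N$ letters, a type can be stored in space $2^{O(N^2)}|M|^{N+1}$. The type of $ua$ can be computed from that of $u$ in space polynomial in this bound. If $\mathbb A$ is extremal, one can take $e=1$ and replace the bound by $O(N\log N)$.*

By (T1) and (T3), Lemma 9 also holds for $\sim$. In (T4) the words $u'$ and $v'$ have equal length, so they form a single word over a product alphabet. This allows us to iterate.

**Lemma 17.** *Let $f_i,g_i$ be letter maps with $f_i(u_i)\sim g_i(v)$ for $1\le i\le m$. Then there are $v'\sim v$ and $u_i'\sim u_i$ with $f_i(u_i')=g_i(v')$ for all $i$.*

*Proof.* Suppose that $v',u_1',\dots,u_{i-1}'$ have been found, and regard them as the components of one word $w$. Apply (T4) to $u_i$ and $w$, using $f_i$ and the letter map $w\mapsto g_i(v')$. This replaces $w$ by an equivalent word. By (T1), its components keep their types. The earlier equalities persist because they depend only on $\operatorname{alph}(w)$. ∎

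Next we define an automaton $\mathbb A'$ that looks for a loop through a final state. Its tracks are words over $A'=A\times A$, consisting of a *saved* and a *current* part. Its states are $Q\cup(F\times Q)$, and its initial states are $I$. On the current part it simulates $\mathbb A$.

In a step from $q_f\in F$ to $p$, it may move to the state $(q_f,p)$ and copy the old current part to the new saved part. From then on it keeps the saved part and the component $q_f$ unchanged. These copy conditions depend only on the set of letters that occur. Hence (T3) holds for the step languages $L'_{q,p}$ of $\mathbb A'$ as well.

**Definition 18.** Let $d=e+4$.

- A *segmented run* is a tuple $(W_1,\dots,W_d)$ whose concatenation is a run word of $\mathbb A'$ starting in an initial state. Its *type* is the $d$-tuple of the types of the last tracks of the $W_i$. It is a *lasso* if it ends in a state $(q_f,q_f)$.
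- A $d$-tuple of types is *stretching* if it consists of the types of
$$(\gamma,\gamma),\ \ (\beta,\beta),\ \ (\alpha,\beta),\ \ \underbrace{(0,\beta),\dots,(0,\beta)}_{e-1},\ \ (0,\alpha),\ \ (z,z)\tag{1}$$
for some $\alpha,\beta,\gamma\in A^*$ with $|\alpha|=|\beta|$ and some $z\in0^*$. Here $0$ abbreviates $0^{|\beta|}$.

**Proposition 19.** *$\mathbb A$ has an accepting run if and only if there is a lasso of stretching type.*

*Proof.* ($\Rightarrow$) Let $q_f\in F$ occur infinitely often in an accepting run. View the register values at these occurrences as $\omega$-words over $A$ that are eventually $0$. By compactness, a subsequence converges to some $\xi\in A^\omega$. We can thus choose values $x_1,x_2,\dots$ among them, in the order of the run, and positions $n_1<n_2<\cdots$ such that $x_i$ agrees with $\xi$ below $n_i$ and is $0$ from $n_{i+1}$ on.

Colour each pair $i<j$ by the type of the factor of $(x_i,\xi)$ on the interval $[n_i,n_j)$. By Ramsey's theorem, we may pass to an infinite set of indices on which the colour is constant. This preserves the two properties above. Let $(\alpha_i,\beta_i)$ be the factor of $(x_i,\xi)$ on $[n_i,n_{i+1})$, and let $\gamma$ be the prefix of $\xi$ of length $n_1$. All $(\alpha_i,\beta_i)$ have the same type, and
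$$x_i=\gamma\,\beta_1\cdots\beta_{i-1}\,\alpha_i\,0^\omega .$$

Follow the run up to $x_{e+2}$ in $\mathbb A'$, saving $x_2$. Write this as a run word of length at least $n_{e+3}$, and cut it at $n_1,\dots,n_{e+3}$. We obtain a lasso whose last tracks are
$$(\gamma,\gamma),\ (\beta_1,\beta_1),\ (\alpha_2,\beta_2),\ (0,\beta_3),\dots,(0,\beta_{e+1}),\ (0,\alpha_{e+2}),\ (z,z)$$
for some $z\in0^*$. By (T1), its type is stretching.

($\Leftarrow$) Let the last tracks of a lasso $(W_1,\dots,W_d)$ be equivalent to the words in (1). By (T1), the last track of $W_1$ has the form $(\gamma',\gamma')$, and that of $W_d$ consists of zeros. The other words in (1) are images of $(\alpha,\beta)$ under letter maps. Apply Lemma 17 to $W_2,\dots,W_{d-1}$ and $(\alpha,\beta)$. The concatenation of the segments keeps its type, so it remains a run word. After renaming, we may therefore assume that the last tracks are exactly the words in (1).

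Up to trailing zeros, the saved part is now $\gamma\beta\alpha$ and the current part is $\gamma\beta^{e+1}\alpha$. Thus $\mathbb A$ has a run from an initial configuration to $(q_f,\gamma\beta\alpha)$, and a nonempty run from there to $(q_f,\gamma\beta^{e+1}\alpha)$. The latter is given by a run word $V_1V_2V_3$ in which $V_1$ has first and last track $\gamma$, and $V_2$ has first and last track $\beta$.

By (T2), $V_1V_2^{1+ie}V_3$ is a run word with the same states for every $i\ge0$. It leads from $(q_f,\gamma\beta^{1+ie}\alpha)$ to $(q_f,\gamma\beta^{1+(i+1)e}\alpha)$. Concatenating these runs gives an accepting run. ∎

### 3.3 Emptiness and Computation of Types

Consider the finite graph whose vertices are the pairs $(q,\tau)$, where $q$ is a state of $\mathbb A'$ and $\tau$ is a $d$-tuple of types over $A'$. It has an edge from $(q,\tau)$ to $(p,\tau')$ if there are words $v_1,\dots,v_d$ over $A'\times A'$ such that

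- their first tracks have the types $\tau$,
- their second tracks have the types $\tau'$, and
- $v_1\cdots v_d\in L'_{q,p}$.

Call $(q,\tau)$ *initial* if $q\in I$.

**Lemma 20.** *A vertex $(p,\tau)$ is reachable from an initial vertex if and only if some segmented run of type $\tau$ ends in $p$.*

*Proof.* The consecutive tracks of a segmented run yield a path. For the converse we use induction on the length of the path. Initial vertices are realised by run words with a single track.

Let $(W_1,\dots,W_d)$ realise $(q,\tau)$, and let $v_1,\dots,v_d$ witness an edge to $(p,\tau')$. By (T4), there are $W_i'\sim W_i$ and $v_i'\sim v_i$ such that the last track of $W_i'$ is the first track of $v_i'$. Add the second track of $v_i'$ to $W_i'$ as a new track. Since $W_1'\cdots W_d'$ is a run word and $v_1'\cdots v_d'\in L'_{q,p}$, the result is a segmented run. It ends in $p$ and has type $\tau'$. ∎

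*Proof of Theorem 5.* By Proposition 19 and Lemma 20, it suffices to guess a path from an initial vertex to a vertex $((q_f,q_f),\tau)$ with $\tau$ stretching. The algorithm stores only the current vertex.

To take an edge, it guesses $v_1,\dots,v_d$ letter by letter. Meanwhile it updates the types of their tracks and runs the automata of the atoms in the guards. It produces the initial vertex and checks that $\tau$ is stretching in the same way.

The numbers $|A'|$, $|M|$ and $d$ are all at most $2^{\mathrm{poly}(s)}$. By Proposition 16, a tuple of types therefore needs space $2^{2^{\mathrm{poly}(s)}}$, and only $2^{\mathrm{poly}(s)}$ in the extremal case. Savitch's theorem completes the proof. ∎

## A Proof of Lemma 13

The relation $\sqsubseteq_K$ is reflexive and compatible with concatenation. It is also transitive, because each letter $p$ is replaced by a word that begins and ends with a letter $\ge p$. A sequence is *bad* if no term is below a later term.

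For a downward closed set $E\subseteq P\times P$, let $\mathcal W(E)$ be the set of words in which every pair of adjacent letters belongs to $E$. Suppose that $P^*=\mathcal W(P\times P)$ contains an infinite bad sequence. Since $P\times P$ is a wqo, there is an inclusion-minimal $E$ such that $\mathcal W(E)$ contains an infinite bad sequence $w_1,w_2,\dots$.

Only finitely many $w_j$ have length at most one. Passing to a subsequence, we may assume that all of them have length at least two, and that both their first letters and their last letters are nondecreasing.

Write $w_1=p_1\cdots p_m$. Call a word *full* if, for each $i<m$, it has a pair of adjacent letters that is $\ge(p_i,p_{i+1})$. Factorise each $w_j$ by repeatedly removing a shortest full prefix, until the remainder is not full.

**Case 1: some $w_j$ with $j>1$ has at least $m(K+1)$ full factors.** For each $i<m$, cut $w_j$ inside its full factor number $i(K+1)$, between two adjacent letters that are $\ge(p_i,p_{i+1})$. This gives $w_j=v_1\cdots v_m$. Each $v_i$ begins and ends with a letter $\ge p_i$. It also contains $K$ entire full factors, each of which has a letter $\ge p_i$. Hence $w_1\sqsubseteq_Kw_j$, a contradiction.

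**Case 2: every $w_j$ with $j>1$ has fewer full factors.** Let $E_i$ be $E$ without the pairs that are $\ge(p_i,p_{i+1})$. It is downward closed, and it is a proper subset of $E$ because $w_1\in\mathcal W(E)$. By minimality of $E$, the finite union $U=\bigcup_{i<m}\mathcal W(E_i)$ is a wqo.

The set $U$ contains $\varepsilon$, all single letters, and all words of $\mathcal W(E)$ that are not full. A shortest full prefix is a non-full word followed by a letter. So each $w_j$ with $j>1$ is a concatenation of exactly $2m(K+1)$ words from $U$. Finite products of wqos are wqos, and $\sqsubseteq_K$ is compatible with concatenation. Thus the sequence is not bad, again a contradiction. ∎

## B Proof of Proposition 16

### B.1 Construction of the Types

Let $X$ be an alphabet and $S\subseteq X$. Let $\ell_S(u)$ be the longest prefix of $u$ in $S^*$, and $r_S(u)$ the longest suffix of $u$ in $S^*$. A *selector* is a finite, possibly empty, composition of such operators. Define
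$$u\sim v\iff\theta(u)\equiv\theta(v)\text{ for all selectors }\theta .$$
Then $\sim$ refines $\equiv$ and is preserved by selectors. This gives (T3) and the first half of (T1). The second half follows from $\ell_S(f(u))=f(\ell_{f^{-1}(S)}(u))$ and its mirror image.

For (T2), apply the operators of $\theta$ one by one to $u$ and to $u^{e+1}$. An operator with $\operatorname{alph}(u)\subseteq S$ changes neither word. The first other operator makes the two words equal. Hence $\theta(u^{e+1})\equiv\theta(u)$.

Next, we have
$$\ell_S(uv)=\begin{cases}u\,\ell_S(v)&\text{if }\operatorname{alph}(u)\subseteq S,\\ \ell_S(u)\,\ell_\emptyset(v)&\text{otherwise,}\end{cases}$$
and symmetrically for $r_S$. By induction on $\theta$, it follows that $\theta(uv)=\theta_1(u)\theta_2(v)$ for selectors $\theta_1,\theta_2$ that can be computed from $\theta$ and the types of $u$ and $v$. Thus $\sim$ is a congruence, and products of types are computable.

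After an operator with set $S$ has been applied, the set of the next operator can be intersected with $S$. That operator can be dropped if the intersection is $S$. So it suffices to consider selectors with strictly decreasing sets. For $|X|=N$ there are $2^{O(N^2)}$ of them. A $\equiv$-class is determined by a function $M^X\to M$, and a type is stored as a table with one such function for each selector. This gives the stated bounds.

### B.2 Proof of (T4)

Let $f\colon X\to B$ and $g\colon Y\to B$. Put $Z=\{(x,y)\mid f(x)=g(y)\}$, with projections $\pi_1$ and $\pi_2$.

Write $u\mathrel{\mathcal R}u'$ if $u\sim u't$ and $u'\sim ut'$ for some words $t,t'$. Define $\mathcal L$ symmetrically. We use two facts and their mirror images.

- **(a)** If $\operatorname{alph}(t)\subseteq\operatorname{alph}(u)$, then $ut\mathrel{\mathcal R}u$. This is Lemma 10.
- **(b)** If $u\mathrel{\mathcal R}u'$, then $\operatorname{alph}(u)=\operatorname{alph}(u')$, and $\ell_S(u)\sim\ell_S(u')$ whenever $\operatorname{alph}(u)\not\subseteq S$. Indeed, $\ell_S(u)\sim\ell_S(u't)=\ell_S(u')$.

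We prove the following claim for each relation $\rho\in\{\mathcal R,\mathcal L,\sim\}$. The case of $\sim$ is (T4).

> If $f(u)\mathrel\rho g(v)$, then there is $w\in Z^*$ with $\pi_1(w)\mathrel\rho u$ and $\pi_2(w)\mathrel\rho v$.

The proof is a simultaneous induction on $|\operatorname{alph}(u)|+|\operatorname{alph}(v)|$. The words $f(u)$ and $g(v)$ have the same set $C$ of letters. If $C$ is empty, take $w=\varepsilon$. Assume from now on that it is not.

**The relations $\mathcal R$ and $\mathcal L$.** By symmetry we treat only $\mathcal R$. Let $u_0x$ be the shortest prefix of $u$ that contains all letters of $u$, where $x$ is a letter. Define $v_0y$ in the same way for $v$. By (a), $u\mathrel{\mathcal R}u_0x$ and $v\mathrel{\mathcal R}v_0y$.

Suppose first that $\operatorname{alph}(f(u_0))=C$. Then $f(u_0)\mathrel{\mathcal R}f(u)\mathrel{\mathcal R}g(v)$. By induction there is $w_0$ with $\pi_1(w_0)\mathrel{\mathcal R}u_0$ and $\pi_2(w_0)\mathrel{\mathcal R}v$. Choose $t$ with $\pi_1(w_0)\,t\sim u_0$. Every letter of $tx$ is mapped by $f$ into $C=g(\operatorname{alph}(v))$. So there is $w_1\in Z^*$ with $\pi_1(w_1)=tx$ and $\operatorname{alph}(\pi_2(w_1))\subseteq\operatorname{alph}(v)$. For $w=w_0w_1$ we get $\pi_1(w)\sim u_0x\mathrel{\mathcal R}u$, and $\pi_2(w)\mathrel{\mathcal R}v$ by (a). The case $\operatorname{alph}(g(v_0))=C$ is symmetric.

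In the remaining case, $f(u_0)$ has the set of letters $S=C\setminus\{f(x)\}$, and $g(v_0)$ has the set of letters $C\setminus\{g(y)\}$. By (b),
$$\ell_S(g(v))\sim\ell_S(f(u))=f(u_0).$$
So $\ell_S(g(v))$ has the set of letters $S$. As it misses a letter of $C$, it is a prefix of $g(v_0)$. This forces $g(y)=f(x)$ and $\ell_S(g(v))=g(v_0)$. Hence $f(u_0)\sim g(v_0)$. By induction there is $w_0$ with $\pi_1(w_0)\sim u_0$ and $\pi_2(w_0)\sim v_0$. Take $w=w_0\,(x,y)$.

**The relation $\sim$.** Let $w_1$ and $w_2$ be the words just obtained for $\mathcal R$ and $\mathcal L$. Put $E=(w_1w_2)^e$ and $E_i=\pi_i(E)$. By (a), $\pi_1(w_1w_2)$ is both $\mathcal R$-related and $\mathcal L$-related to $u$. With (T2), this gives $E_1u\sim u\sim uE_1$ and $\operatorname{alph}(E_1)=\operatorname{alph}(u)$. The same holds for $E_2$ and $v$.

Choose right inverses $\tau\colon C\to\operatorname{alph}(u)$ of $f$ and $\sigma\colon C\to\operatorname{alph}(v)$ of $g$. Put $a=\tau(f(u))$ and $b=\sigma(f(u))$. By (T1), $a\sim\tau(g(v))$. Consider the following three words over $Z$:
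$$\hat u=(u,b),\qquad\hat v=(\tau(g(v)),v),\qquad t=(a,b).$$
Let $w=E\,\hat u\,E\,(tE)^{e-1}\,\hat v\,E$. Lemma 10 gives $E_1(aE_1)^e\sim E_1$ and $E_2(bE_2)^e\sim E_2$. Therefore
$$\pi_1(w)\sim E_1uE_1(aE_1)^e\sim E_1uE_1\sim u,$$
$$\pi_2(w)=E_2(bE_2)^evE_2\sim E_2vE_2\sim v .$$
This proves the claim.

### B.3 The Extremal Case

Here we use a coarser congruence. Let $u\sim v$ if $u$ and $v$ have the same list of first occurrences and the same list of last occurrences. Properties (T1) to (T3), with $e=1$, and the space bound are immediate.

For (T4), let $f(u)\sim g(v)$. We build a word $w_1\in Z^*$ by consuming the lists of first occurrences of $u$ and $v$ from the left. We maintain the invariant that the two consumed parts have the same set $C'$ of images.

- If the next letter $x$ of the first list has $f(x)\in C'$, consume it. Output $(x,y)$, where $y$ is an already consumed letter with $g(y)=f(x)$.
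- Proceed symmetrically if the next letter of the second list has its image in $C'$.
- Otherwise, unless both lists are exhausted, both have a next letter with an image outside $C'$. These images agree because $f(u)\sim g(v)$. Consume both letters and output them as a pair.

The projections of $w_1$ have the same lists of first occurrences as $u$ and $v$. Construct $w_2$ symmetrically for the last occurrences. The projections of $w_1w_2$ are then the words required in (T4). ∎

## C Proof of Theorem 8

The upper bounds follow from Theorem 7 and Example 2. For the lower bounds we describe nondeterministic programs of polynomial size with number registers and Boolean variables. A Boolean variable is encoded by a zero test on a register. A formula of polynomial size then says that the program starts correctly, that each step follows its instructions, and that it eventually reaches an accepting idle loop. We identify a number with the set of positions of its ones.

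### C.1 Exponential Space

The program guesses registers $x_1,\dots,x_n$ and never changes them. The *colour* of a position is the column of $(x_1,\dots,x_n)$ at that position. Let $C$ be the set of the $N=2^n-1$ nonzero colours.

Given $c\in C$ in $n$ Boolean variables, the set $m_c$ of positions of colour $c$ can be computed by $O(n)$ bitwise operations. By a loop over $C$, the program first checks that every $m_c$ is nonempty.

A register $y$ *stores* a set $S\subseteq C$ if $y=\bigcup_{c\in S}m_c$. Another loop checks that a guessed $y$ stores a set, and reads that set bit by bit. It tests that $y\subseteq x_1\cup\dots\cup x_n$ and that each $y\cap m_c$ is either empty or equal to $m_c$.

A constant number of registers can thus store any configuration of length $N$ of a fixed Turing machine. The program repeatedly guesses the next configuration. It verifies the guess by one sweep through both configurations, remembering a window of three cells in each. Similar sweeps check the initial configuration and acceptance. This proves EXPSPACE-hardness.

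### C.2 Doubly Exponential Space

Let $y_i$ and $z_i$ denote binary digits, and define
$$\mathrm{Alt}(y,z)\iff\sum_iz_i\,(-1)^{y_0+\dots+y_{i-1}}\equiv0\pmod3 .$$
An automaton checks this by storing the partial sum and the current sign. Every column permutes these six states, so a finite group recognises $\mathrm{Alt}$.

We now use the sets $S\subseteq C$ as addresses. The *bit of $z$ at address $S$* is the truth value of $\mathrm{Alt}(y,z)$, where $y$ is the unique number that stores $S$. The loop of C.1 can check that one address is the successor of another, both read as $N$-bit numbers. The program can therefore sweep through all $2^N$ addresses. As before, it uses such sweeps to verify a computation of a Turing machine, now on $2^N$ cells. This simulation is sound for every choice of $x_1,\dots,x_n$ that passes the initial check.

It remains to choose $x_1,\dots,x_n$ so that every string of $2^N$ bits is held by some $z$. For a position $i$, let $p_i\in\mathbb Z_2^C$ record the parity of the number of earlier positions of each colour. Appending a position of colour $c$ flips coordinate $c$. We can therefore choose a finite sequence of colours such that every $p\in\mathbb Z_2^C$ equals $p_i$ for at least two positions $i$. In particular, all colours occur.

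Put $D_z(p)=\sum_{i:\,p_i=p}z_i\bmod3$. By the choice of colours, every function $\mathbb Z_2^C\to\mathbb Z_3$ equals $D_z$ for some $z$. If $y$ stores $S$, the sum in the definition of $\mathrm{Alt}(y,z)$ is congruent modulo $3$ to
$$\sum_{p\in\mathbb Z_2^C}D_z(p)\,(-1)^{\sum_{c\in S}p(c)} .$$
This is the Walsh–Hadamard transform of $D_z$. Its matrix $H$ satisfies $H^2=2^NI$, so it is invertible modulo $3$. Hence the values at all $2^N$ addresses can be prescribed independently.

The program thus simulates machines with $2^{2^n-1}$ cells, which proves 2EXPSPACE-hardness. ∎
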